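\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Dy}{\mathcal{D}}
\DeclareMathOperator{\BV}{BV}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\begin{document}

\title{Jumps and overlaps of anisotropic gradient measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the pure derivatives $D_i^{m_i}f$ of a function on $\R^n$, of arbitrary orders, are measures. We give a necessary and sufficient condition for a set of $\sigma$-finite $(n-1)$-dimensional measure to be charged by such a derivative. We also show that the common part of two derivatives of different orders has dimension $n$, and we find its sharp Hausdorff gauge up to a constant in the exponent.
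\end{abstract}

\section{Introduction}\label{s1}
The thinnest sets that can carry the gradient of a $\BV$ function are completely understood. The gradient vanishes on $\Ha^{n-1}$-null sets. On a set of $\sigma$-finite $\Ha^{n-1}$ measure it lives on the jumps of the function, and these lie on countably many Lipschitz graphs (see \cite{AFP}, Lemma 3.76 and Theorem 3.78). Conversely, a jump may occur on any Lipschitz graph. We look for an equally complete picture for derivatives of arbitrary orders.

Let $n\geq2$ and $m=(m_1,\ldots,m_n)\in\mathbb N^n$. We write $f\in\BV^m$ if $f\in L^1(\R^n)$ and each $\mu_j=D_j^{m_j}f$ is a finite complex measure. We put $\mu=(\mu_1,\ldots,\mu_n)$ and $|\mu|=\sum_j|\mu_j|$. Our statements are local, so multiplication by test functions extends them to locally integrable functions and locally finite measures. A measure \emph{charges} a Borel set if its variation on that set is positive. Its lower Hausdorff dimension is the infimum of the dimensions of the sets it charges. The first assertion below is due to Stolyarov and Wojciechowski \cite{SW}, and the second to Dobronravov \cite{D}.

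\begin{Th}\label{Old}
If $f\in\BV^m$, then $\dim\mu\geq n-1$. Moreover, $\mu$ is absolutely continuous with respect to $\Ha^{n-1}$.
\end{Th}

This theorem belongs to the study of measures with Fourier constraints, see \cite{RW,AW,St,St2}. When all the orders are equal, more is known. By Theorem 1.5 of Arroyo-Rabasa, De Philippis, Hirsch, and Rindler \cite{ADHR}, the $(n-1)$-dimensional part of $\mu$ is rectifiable; see also \cite{AR}. That method uses only the principal part of the equations satisfied by $\mu$. We will see that, in general, rectifiability is neither necessary nor sufficient for a set to be charged.

To state the correct condition, fix $i$ and let $x_{[i]}=(x_j)_{j\ne i}$. For $y=(y_j)_{j\neq i}\in\R^{n-1}$ put
\[
\rho(y)=\max_{j\ne i}|y_j|^{m_j/m_i},\qquad B_r(y)=\{z\mid\rho(z-y)<r\}.
\]
A real affine function on $\R^{n-1}$ is \emph{admissible} if it depends only on the variables $y_j$ with $m_j=m_i$. For a function $g\colon A\to\R$ we use the following version of the coefficients of Dorronsoro \cite{Dor} and Jones \cite{J}:
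\[
\beta(y,r)=\inf_{\ell\text{ admissible}}\ \frac1{r|B_r(y)|}\int_{A\cap B_r(y)}|g-\ell|.
\]

\begin{Def}
Let $A\subset\R^{n-1}$ be a compact set of positive measure. The set $\{x\mid x_{[i]}\in A,\ x_i=g(x_{[i]})\}$ is an \emph{$i$-regular graph} if, for some constant $L$,
\begin{equation}\label{R1}
|g(y)-g(z)|\leq L\rho(y-z),\qquad y,z\in A,
\end{equation}
and, in the case $m_i\geq2$, also
\begin{equation}\label{R2}
\int_A\int_0^1\beta(y,r)\,\frac{dr}r\,dy<\infty.
\end{equation}
\end{Def}

\begin{Th}\label{Jumps}
Let $F\subset\R^n$ be a Borel set of $\sigma$-finite $\Ha^{n-1}$ measure or, more generally, a Borel set whose intersection with almost every line parallel to the $i$-th axis is at most countable. There exists $f\in\BV^m$ such that $D_i^{m_i}f$ charges $F$ if and only if $F$ contains an $i$-regular graph. Moreover, for every $f\in\BV^m$, the restriction of $D_i^{m_i}f$ to $F$ is concentrated on countably many $i$-regular graphs contained in $F$.
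\end{Th}

On each of these graphs, the density of $\mu_i$ with respect to $dx_{[i]}$ is the jump of $D_i^{m_i-1}f$ along the $i$-th direction. If $m_i=\min_jm_j$, then \eqref{R1} makes $g$ Lipschitz, and we get rectifiability (this can also be extracted from \cite{ADHR}). If $m_i>\min_jm_j$, then $\mu_i$ may charge a purely unrectifiable set of finite $\Ha^{n-1}$ measure. For equal orders greater than one, condition \eqref{R2} is strictly stronger than rectifiability. So Theorem \ref{Jumps} gives new information in the isotropic case as well.

If $m_i=m_j$, the measures $\mu_i$ and $\mu_j$ may share a part of dimension $n-1$: consider $(x_i+x_j)_+^{m_i-1}$. Our second theorem says that for different orders the bound $n-1$ improves to $n$. For $C>0$ and small $r$, consider the gauge
\[
h_C(r)=r^{\,n-C/\log\log(1/r)}.
\]
Every set of dimension less than $n$ is null for the Hausdorff measure $\Ha^{h_C}$.

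\begin{Th}\label{Overlap}
Let $m_i\ne m_j$. For $f\in\BV^m$, let $\nu=|\mu_i|\wedge|\mu_j|$ be the largest measure dominated by both $|\mu_i|$ and $|\mu_j|$. There are constants $C>c>0$, depending only on $m_i$ and $m_j$, with the following properties.
\begin{enumerate}
\item The measure $\nu$ is absolutely continuous with respect to $\Ha^{h_C}$. In particular, $\mu_i$ and $\mu_j$ are mutually singular on every Borel set of dimension less than $n$.
\item If $m_i-m_j$ is odd, then $\nu$ is absolutely continuous with respect to the Lebesgue measure.
\item If $m_i-m_j$ is even, then for some $f$ the measure $\nu$ charges an $\Ha^{h_c}$-null set.
\end{enumerate}
\end{Th}

The proof of Theorem \ref{Jumps} starts, as in \cite{SW}, by integrating $\mu_i$ against a function of $x_i$. We take this function to be oscillating, and we derive \eqref{R1} from the fact that a unimodular polynomial is constant. Condition \eqref{R2} comes from comparing polynomial approximations of $f$ on the two sides of the graph. The converse is a construction of Whitney type.

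The first part of Theorem \ref{Overlap} rests on the curvature of the curve $|\xi_i|^{m_i}=|\xi_j|^{m_j}$, in the spirit of Zygmund's $L^4$ inequality \cite{Z}. We iterate a local estimate along a martingale; related schemes appear in \cite{ASW,HS}. The second part is an anisotropic version of the argument of De Philippis and Rindler \cite{DR} (see \cite{DGMV} for Carnot groups). The third part uses Riesz products, which were applied to derivatives in a similar way in \cite{KW}. The same parity condition appears in \cite{KSW}.

Section \ref{s2} is devoted to Theorem \ref{Jumps}. Section \ref{s3} contains the first two parts of Theorem \ref{Overlap}, and the local estimate needed there is postponed to Section \ref{s4}. The third part and the other examples are collected in Section \ref{s5}.

\section{Proof of Theorem \ref{Jumps}}\label{s2}
We first record two standard facts. Boxes always have sides parallel to the axes.

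\begin{Le}\label{Slicing}
Let $f\in\BV^m$ and $j\leq k<n$, and write $x=(t,y)\in\R^k\times\R^{n-k}$. For almost every $y$, the distribution $\mu_j^y=D_j^{m_j}f(\cdot,y)$ is a finite measure on $\R^k$. Moreover, $\mu_j=\int\mu_j^y\,dy$ and $|\mu_j|=\int|\mu_j^y|\,dy$.
\end{Le}
\begin{proof}
For $\psi\in C_0^\infty(\R^k)$ and any Borel set $E$,
\[
\int_{\R^k\times E}\psi(t)\,d\mu_j=(-1)^{m_j}\int_E\int_{\R^k}D_j^{m_j}\psi(t)f(t,y)\,dt\,dy,
\]
since both sides are measures in $E$ that agree on test functions. Hence $|\mu_j|(\R^k\times E)=0$ whenever $|E|=0$. Therefore, $\mu_j$ and $|\mu_j|$ can be disintegrated with respect to $dy$ (\cite{AFP}, Theorem 2.28). The same formula, applied to a countable dense set of functions $\psi$, identifies the fiber measures.
\end{proof}

Let $\mathcal P$ be the space of polynomials whose degree in $x_j$ is less than $m_j$ for all $j$.

\begin{Le}\label{Poincare}
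Let $f\in\BV^m$ and let $W$ be an open box with sides $l_j$. There is $P_W\in\mathcal P$, depending continuously on $W$, such that
\[
\int_W|f-P_W|\lesssim\sum_jl_j^{m_j}|\mu_j|(W).
\]
\end{Le}
\begin{proof}
By scaling, we may assume that $W$ is the unit cube. Let $\pi_j$ be the orthogonal projection, in the variable $x_j$, onto the polynomials of degree less than $m_j$. It is bounded on $L^1(W)$. Taylor's formula on lines gives $\|f-\pi_jf\|_{L^1(W)}\lesssim|\mu_j|(W)$. Take $P_W=\pi_1\cdots\pi_nf$.
\end{proof}

We also use the Remez inequality in the following form. If $P$ is a polynomial of bounded degree, $E\subset W$, and $|E|\gtrsim|W|$, then
\begin{equation}\label{Remez}
l^\alpha\sup_W|D^\alpha P|\lesssim\frac1{|W|}\int_E|P|.
\end{equation}

From now on the distinguished coordinate is the first one, $x=(t,y)\in\R\times\R^{n-1}$, and $i$ is the imaginary unit. Put
\[
a_j=\frac{m_1}{m_j},\qquad q=a_2+\ldots+a_n,\qquad\langle\alpha\rangle=\sum_ja_j\alpha_j,\qquad r_k=2^{-k}.
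\]
The set $B_r(y)$ is a box with half-sides $r^{a_j}$ and volume $2^{n-1}r^q$. The function $\rho$ satisfies the triangle inequality up to a constant. So the Lebesgue differentiation theorem and the weak type maximal inequality hold for these boxes. In particular,
\begin{equation}\label{Max}
\sup_{r>0}r^{-q}|\mu|(\R\times B_r(y))<\infty\quad\text{for almost every }y.
\end{equation}

In the next two lemmas, $f\in\BV^m$, $A_0\subset\R^{n-1}$ is a Borel set of positive measure, and $g\colon A_0\to\R$ is a Borel function such that
\[
\theta(y):=\mu_1^y(\{g(y)\})\ne0,\qquad y\in A_0.
\]

\begin{Le}\label{Lip}
There is a compact set $A\subset A_0$ of positive measure on which \eqref{R1} holds.
\end{Le}
\begin{proof}
Let $\eta=2^{-q-n-3}$. A polynomial $P$ of modulus one on a box is constant, because $P\bar P=1$ identically. By compactness and scaling, there is $\eps\in(0,\frac14)$ such that, for any box $B\subset\R^{n-1}$, any unimodular function $u$, and any $P\in\mathcal P$ independent of $t$,
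\begin{equation}\label{Unimod}
\fint_B|u-P|\leq4\eps\quad\Longrightarrow\quad\fint_B\fint_B|u(z)-u(z')|\,dz\,dz'\leq\eta.
\end{equation}
After multiplying $f$ by a constant, we can find a compact set $A_1\subset A_0$ of positive measure and an open interval $I\supset g(A_1)$ such that $g$ is continuous on $A_1$ and
\[
|\theta(y)-1|<\eps,\qquad|\mu_1^y|(I\setminus\{g(y)\})<\eps,\qquad y\in A_1.
\]
Indeed, countably many constants and intervals serve all the points of $A_0$, and continuity follows from Lusin's theorem. Redefine $g$ to be zero outside $A_1$. By \eqref{Max} and Egorov's theorem, there are a compact set $A\subset A_1$ of positive measure and numbers $N,\delta>0$ such that, for $y\in A$ and $r<\delta$,
\begin{equation}\label{Egorov}
|\mu|(\R\times B_r(y))\leq Nr^q,\qquad\int_{B_r(y)\setminus A_1}\big(1+\|\mu_1^z\|\big)\,dz\leq\eps|B_r(y)|.
\end{equation}

Fix $\psi\in C_0^\infty(I)$ with $0\leq\psi\leq1$ and $\psi=1$ on $g(A_1)$. For $\lambda>0$, put
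\[
u_\lambda(z)=\int\psi(t)e^{i\lambda t}\,d\mu_1^z(t)=(-1)^{m_1}\int\big(\psi(t)e^{i\lambda t}\big)^{(m_1)}f(t,z)\,dt.
\]
Then $|u_\lambda-e^{i\lambda g}|\leq2\eps$ on $A_1$, and $|u_\lambda(z)|\leq\|\mu_1^z\|$. For $j\geq2$, the distribution $D_j^{m_j}u_\lambda$ is the projection to $\R^{n-1}$ of the measure $(-1)^{m_1}(\psi e^{i\lambda t})^{(m_1)}\mu_j$. For $y\in A$ and $r<\delta$, Lemma \ref{Poincare} in $n-1$ variables gives a polynomial $P$ with
\[
\fint_{B_r(y)}|u_\lambda-P|\leq C_\psi Nr^{m_1}(1+\lambda)^{m_1}.
\]
Choose $c>0$ so that $C_\psi N(2c)^{m_1}\leq\eps$. We may assume that $\delta\leq c$ and, after shrinking $A$, that $\rho(y-y')<\delta$ for all $y,y'\in A$. If $\lambda\leq c/r$, then \eqref{Egorov} yields $\fint_{B_r(y)}|e^{i\lambda g}-P|\leq4\eps$. By \eqref{Unimod},
\[
\fint_{B_r(y)}\fint_{B_r(y)}\Big(1-\cos\big(\lambda(g(z)-g(z'))\big)\Big)\,dz\,dz'\leq\eta.
\]
We average over $\lambda\in(0,c/r)$ and use that $1-s^{-1}\sin s\geq\frac12$ for $|s|\geq2$. It follows that the proportion of pairs $(z,z')$ with $|g(z)-g(z')|>2r/c$ is at most $2\eta$. So there is a number $\gamma(y,r)$ such that $|g-\gamma(y,r)|\leq2r/c$ on $B_r(y)$ outside a set of measure $2\eta|B_r(y)|$.

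By the choice of $\eta$, the exceptional sets for $r$ and $r/2$ do not cover $B_{r/2}(y)$. Thus $|\gamma(y,r)-\gamma(y,r/2)|\leq3r/c$. The exceptional set for $r$ does not cover $A_1\cap B_r(y)$, so $\gamma(y,r)\to g(y)$ as $r\to0$ by continuity. Hence $|\gamma(y,r)-g(y)|\leq6r/c$. Finally, let $y,y'\in A$ be distinct and let $r=\rho(y-y')$. Then $|B_r(y)\cap B_r(y')|\geq2^{1-n}|B_r(y)|$, and in the same way $|\gamma(y,r)-\gamma(y',r)|\leq4r/c$. This proves \eqref{R1} with $L=16/c$.
\end{proof}

\begin{Le}\label{Dini}
If $m_1\geq2$, there is a compact subset of $A_0$ of positive measure on which both \eqref{R1} and \eqref{R2} hold.
\end{Le}
\begin{proof}
Take $A$ from Lemma \ref{Lip}. We may assume that the supremum in \eqref{Max} is bounded on $A$. The numbers $\beta$ decrease when $A$ shrinks, and $\beta(y,r)\lesssim\beta(y,r')$ for $r\leq r'\leq2r$. So it suffices to show that $\sum_{k\geq0}\beta(y,r_k)<\infty$ for almost every $y\in A$. The constants below do not depend on points or scales.

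\emph{Step 1: boxes on the two sides of the graph.} Choose $H$ so that $|g(y)-g(y')|<Hr$ whenever $y,y'\in A$ and $B_r(y)$ meets $B_r(y')$. For $y\in A$, put $x_y=(g(y),y)$ and
\begin{gather*}
W^\pm(y,r)=\{(t,z)\mid z\in B_r(y),\ 2Hr<\pm(t-g(y))<8Hr\},\\
\kappa(y,r)=r^{-q}|\mu|\big(W^+(y,r)\cup W^-(y,r)\big).
\end{gather*}
If two such boxes, of scales $r'\leq r$, have a common point, then $2Hr<8Hr'+Hr$, that is, $r<8r'$. So each point of $\R^n$ is involved in at most three scales $r_k$. By Fubini's theorem,
\begin{equation}\label{Kappa}
\sum_k\int_A\kappa(y,r_k)\,dy\lesssim|\mu|(\R^n).
\end{equation}

\emph{Step 2: Taylor coefficients.} Put
\[
P_{y,r}=P_{W^+(y,r)}-P_{W^-(y,r)},\qquad\partial_r^\alpha=r^{\langle\alpha\rangle-m_1+1}D^\alpha,\qquad c_\alpha(y,r)=\partial_r^\alpha P_{y,r}(x_y).
\]
Let $W$ and $W'$ be boxes with sides comparable to $r^{a_j}$, and let $|W\cap W'|\gtrsim r^{q+1}$. By Lemma \ref{Poincare} and \eqref{Remez}, on any fixed dilate of $W$ we have
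\begin{equation}\label{Compare}
|\partial_r^\alpha(P_W-P_{W'})|\lesssim r^{-q}|\mu|(W\cup W').
\end{equation}
Comparing both boxes $W^\pm(y,r)$ with their convex hull, we see that the numbers $c_\alpha(y,r)$ are uniformly bounded. Comparing $W^\pm(y,r)$ with $W^\pm(y,r/2)$, we get
\[
|c_\alpha(y,r_k)-\tau c_\alpha(y,r_{k+1})|\lesssim\kappa(y,r_k)+\kappa(y,r_{k+1}),\qquad\tau=2^{\langle\alpha\rangle-m_1+1}.
\]
Summing the differences $|c_\alpha(y,r_k)|-\tau|c_\alpha(y,r_{k+1})|$ over $0\leq k\leq K$ and letting $K\to\infty$, we obtain
\[
|1-\tau|\sum_k|c_\alpha(y,r_k)|\lesssim1+\sum_k\kappa(y,r_k)\qquad\text{if }\tau\neq1.
\]
Define
\begin{align*}
S(y,r)&=\kappa(y,r)+\sum_{\langle\alpha\rangle\ne m_1-1}|c_\alpha(y,r)|,\\
\bar S(y,r)&=S(y,r)+r^{-q}\int_{A\cap B_r(y)}S(z,r)\,dz.
\end{align*}
By \eqref{Kappa} and Fubini's theorem,
\begin{equation}\label{Summable}
\sum_k\int_A\bar S(y,r_k)\,dy<\infty.
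\end{equation}
Finally, let $z\in A\cap B_r(y)$. Applying \eqref{Compare} to $W^\pm(y,r)$ and $W^\pm(z,r)$, we get
\begin{equation}\label{OnGraph}
|\partial_r^\alpha P_{y,r}(x_z)|\lesssim S(y,r)+S(z,r)\qquad\text{if }\langle\alpha\rangle\ne m_1-1.
\end{equation}

\emph{Step 3: an approximate equation of the graph.} Let $y\in A$ and $|A\cap B_r(y)|\geq\frac12|B_r(y)|$. Expand $p=D_1^{m_1-2}P_{y,r}$ at $x_y$ and separate the monomials $(x-x_y)^\alpha$ with $\langle\alpha\rangle=1$:
\[
p(t,z)=b\,(t-g(y))+p_1(z-y)+p_2(z-y)+p_3(t,z).
\]
Here $b=b(y,r)=D_1^{m_1-1}P_{y,r}(x_y)$. The function $p_1$ is linear and depends on the variables with $a_j=1$. The polynomial $p_2$ depends on the variables with $a_j<1$, and $p_2(0)=0$. The remainder consists of the monomials with $\langle\alpha\rangle\neq1$, so for $z\in A\cap B_r(y)$
\[
|p_3(x_z)|\lesssim rS(y,r),\qquad|D_jp_3(x_z)|\lesssim r^{1-a_j}S(y,r).
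\]
If $a_j<1$, then \eqref{OnGraph} applies to $D_jp$ and gives
\[
|D_jp_2(z-y)|\lesssim r^{1-a_j}\big(S(y,r)+S(z,r)\big),\qquad z\in A\cap B_r(y).
\]
By \eqref{Remez}, $|D_jp_2|\lesssim r^{1-a_j}\bar S(y,r)$ on all of $B_r(0)$. Therefore, $|p_2|\lesssim r\bar S(y,r)$ there. Now we apply \eqref{OnGraph} to $p$ itself:
\[
r^{-q}\int_{A\cap B_r(y)}\big|b\,(g(z)-g(y))+p_1(z-y)\big|\,dz\lesssim r\bar S(y,r).
\]
If $b\ne0$, the function $g(y)-\Re(p_1(z-y)/b)$ is admissible. Thus
\begin{equation}\label{Beta}
|b(y,r)|\,\beta(y,r)\lesssim\bar S(y,r).
\end{equation}

\emph{Step 4: the coefficient $b$ tends to the jump.} Take $\zeta\in C_0^\infty(-8H,8H)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-3H,3H]$. Put $\zeta_r(t)=\zeta((t-g(y))/r)$ and
\[
T(y,r)=\fint_{B_r(y)}\int\zeta_r\,d\mu_1^z\,dz=(-1)^{m_1}\fint_{B_r(y)}\int\zeta_r^{(m_1)}(t)f(t,z)\,dt\,dz.
\]
The last integrand is supported in $W^+(y,r)\cup W^-(y,r)$. Replacing $f$ by $P_{W^\pm(y,r)}$ there causes an error $O(\kappa(y,r))$. Since $D_1^{m_1-1}P$ does not depend on $t$ for $P\in\mathcal P$, integration by parts gives
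\[
T(y,r)=\fint_{B_r(y)}D_1^{m_1-1}P_{y,r}+O(\kappa(y,r))=b(y,r)+O(S(y,r)).
\]
On the other hand, let $\omega_\delta(z)=|\mu_1^z|(\{t\mid0<|t-g(z)|<\delta\})$ for $z\in A$, and let $\omega_\delta(z)=\|\mu_1^z\|$ for $z\notin A$. If $9Hr<\delta$, then
\[
\Big|T(y,r)-\fint_{B_r(y)}\theta\mathbf 1_A\Big|\leq\fint_{B_r(y)}\omega_\delta.
\]
We let $r\to0$ and then let $\delta\to0$ along a sequence. By the differentiation theorem, $T(y,r)\to\theta(y)$ for almost every $y\in A$. In view of \eqref{Summable}, $b(y,r_k)\to\theta(y)\neq0$ almost everywhere on $A$. Now \eqref{Beta} and \eqref{Summable} finish the proof.
\end{proof}

\paragraph{Proof of Theorem \ref{Jumps}: necessity and the covering.}
A set of $\sigma$-finite $\Ha^{n-1}$ measure meets almost every line of a given direction in an at most countable set (\cite{M}, Theorem 7.7). By Lemma \ref{Slicing}, we may remove the exceptional lines from $F$. A Borel set with countable sections is a countable union of Borel graphs (the Lusin--Novikov theorem, \cite{Ke}, Theorem 18.10). On such a graph $t=g(y)$, the measure $\mu_1$ equals $\theta(y)\,dy$. By Lemmas \ref{Lip} and \ref{Dini}, every subset of $\{\theta\ne0\}$ of positive measure contains a compact set of positive measure over which the graph is $1$-regular. By exhaustion, countably many such compact sets cover almost all of $\{\theta\ne0\}$.\qed

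\paragraph{Proof of Theorem \ref{Jumps}: sufficiency.}
Let $g\colon A\to\R$ define a $1$-regular graph. Choose $k_0$ and a compact set $A'\subset A$ of positive measure such that $|A\cap B_{r_k}(y)|\geq\frac12|B_{r_k}(y)|$ for $y\in A'$ and $k\geq k_0$. We will construct $f\in\BV^m$ with $\theta=1$ almost everywhere on $A'$. Put $U_k=\bigcup_{y\in A'}B_{r_k}(y)$.

\emph{Step 1: approximating hyperplanes.} For $k\geq k_0$, take a smooth partition of unity $\varphi_{k,w}$ on $\R^{n-1}$, indexed by $w\in\prod_{j\geq2}r_k^{a_j}\mathbb Z$, such that $\varphi_{k,w}$ is supported in $B_{r_k}(w)$ and $|D^\alpha\varphi_{k,w}|\lesssim r_k^{-\langle\alpha\rangle}$. We keep only those $w$ for which $B_{r_k}(w)$ meets $U_{k-1}$. For each of them we choose $y_{k,w}\in A'$ with $\rho(y_{k,w}-w)\lesssim r_k$.

If $m_1=1$, let $\ell_{k,w}$ be the constant $g(y_{k,w})$. If $m_1\geq2$, let $\ell_{k,w}$ be a minimizer in the definition of $\beta(y_{k,w},r_k)$. In the second case, \eqref{Remez} gives, for any fixed $C$ and all admissible $\ell$,
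\begin{equation}\label{Minimizer}
\sup_{B_{Cr_k}(w)}|\ell_{k,w}-\ell|\lesssim r_k^{-q}\int_{A\cap B_{r_k}(y_{k,w})}|g-\ell|.
\end{equation}
Let $I_k(z)$ be the set of pairs $\iota=(l,w)$ with $l\in\{k,k+1\}$ and $z\in B_{r_l}(w)$. Its cardinality is bounded. We use \eqref{Minimizer} with $\ell=g(y_{k,w})$, together with \eqref{R1}. In both cases it follows that the slopes of all the $\ell_{k,w}$ are bounded, and that for some constant $H$
\begin{equation}\label{Height}
|\ell_\iota(z)-g(y)|<Hr_{k+1}\qquad\text{if }y\in A',\ z\in B_{r_k}(y),\ \iota\in I_k(z).
\end{equation}
For $z\in U_k$, put $\delta_k(z)=0$ if $m_1=1$, and otherwise
\[
\delta_k(z)=r_k^{-1}\max_{\iota,\iota'\in I_k(z)}\ \sup_{B_{r_k}(z)}|\ell_\iota-\ell_{\iota'}|.
\]
Let $y_0\in A'\cap B_{r_k}(z)$ and $y\in A\cap B_{r_k}(y_0)$. We use \eqref{Minimizer} with $\ell$ a minimizer for $\beta(y,Cr_k)$, where $C$ is a large constant, and get $\delta_k(z)\lesssim\beta(y,Cr_k)$. Averaging over $y$ gives $\delta_k(z)\lesssim r_k^{-q}\int_{A\cap B_{Cr_k}(z)}\beta(y,Cr_k)\,dy$. So \eqref{R2} implies
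\begin{equation}\label{Delta}
\sum_k\int_{U_k}\delta_k(z)\,dz<\infty.
\end{equation}

\emph{Step 2: gluing.} The open sets
\[
V_k=\bigcup_{y\in A'}\big(g(y)-Hr_k,\,g(y)+Hr_k\big)\times B_{r_k}(y)
\]
decrease to the graph of $g|_{A'}$. By mollification, there are $\Psi_k\in C_0^\infty(V_{k-1})$ with $\Psi_k=1$ on $V_k$ and $|D^\alpha\Psi_k|\lesssim r_k^{-\langle\alpha\rangle}$. With $s_+^0$ meaning the Heaviside function, put
\begin{gather*}
G_{k,w}(t,z)=\frac{(t-\ell_{k,w}(z))_+^{m_1-1}}{(m_1-1)!},\qquad\Phi_k=\sum_w\varphi_{k,w}G_{k,w},\\
f_K=\Psi_{k_0}\Phi_{k_0}+\sum_{k=k_0+1}^K\Psi_k(\Phi_k-\Phi_{k-1}).
\end{gather*}
If $m_j\ne m_1$, then $G_\iota$ does not depend on $x_j$. If $m_j=m_1$, then $D_j^lG_\iota$ is a bounded multiple of $D_1^lG_\iota$. The measure $D_1^{m_1}G_\iota$ has one unit point mass, at $\ell_\iota(z)$, on each line $\R\times\{z\}$. Hence $f_K\in\BV^m$, and the Leibniz formula represents $D_j^{m_j}f_K$ as an integral over $z$ of measures on these lines.

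We have $f_K=\Psi_{k_0}\Phi_{k_0}$ near the complement of $V_{k_0}$, and $f_K=\Phi_K$ on $V_K$. Near a point $(t,z)$ of $Z_k=V_k\setminus V_{k+1}$, $k_0\leq k<K$,
\begin{equation}\label{Local}
f_K=(1-\Psi_{k+1})\Phi_k+\Psi_{k+1}\Phi_{k+1}=\sum_{\iota\in I_k(z)}\chi_\iota G_\iota,
\end{equation}
where $\sum\chi_\iota=1$ and $|D^\alpha\chi_\iota|\lesssim r_k^{-\langle\alpha\rangle}$. By \eqref{Height}, $|t-\ell_\iota(z)|\lesssim r_k$ here. Therefore, on each line the mass of $D_j^{m_j}f_K$ in $Z_k$ is $O(1)$. The same is true for $V_K$.

This bound improves when $z\in U_{k+1}$. Choose $y\in A'$ with $z\in B_{r_{k+1}}(y)$. If $(t,z)\in Z_k$, then $|t-g(y)|\geq Hr_{k+1}$. By \eqref{Height}, all the numbers $t-\ell_\iota(z)$ are non-zero and have the sign of $t-g(y)$. If this sign is negative, then $f_K=0$ near $(t,z)$. If it is positive, then all the $G_\iota$ are polynomials near $(t,z)$, they are annihilated by $D_j^{m_j}$, and
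\[
|D_j^l(G_\iota-G_{\iota'})(t,z)|\lesssim\delta_k(z)\,r_k^{m_1-1-la_j}.
\]
By \eqref{Local}, the same estimate holds for $f_K-G_{\iota'}$. Thus in the positive case
\begin{equation}\label{Above}
|D_j^{m_j}f_K(t,z)|\lesssim\frac{\delta_k(z)}{r_k},\qquad D_1^{m_1-1}f_K(t,z)=1+O(\delta_k(z)).
\end{equation}
So the mass in $Z_k$ on such a line is $O(\delta_k(z))$. Altogether, by \eqref{Delta},
\[
\|D_j^{m_j}f_K\|\lesssim1+|U_K|+\sum_{k\geq k_0}\Big(|U_k\setminus U_{k+1}|+\int_{U_k}\delta_k\Big)\lesssim1.
\]

The functions $f_K$ are uniformly bounded, are supported in $V_{k_0-1}$, and stabilize outside the graph. Hence they converge in $L^1$ to a function $f\in\BV^m$. For $z\in A'$ we may take $y=z$ above. Then $f(t,z)=0$ for $t$ slightly less than $g(z)$. By \eqref{Delta} and \eqref{Above}, $D_1^{m_1-1}f(t,z)\to1$ as $t\downarrow g(z)$ for almost every $z\in A'$. Thus $\mu_1^z(\{g(z)\})=1$, and $\mu_1$ charges the graph by Lemma \ref{Slicing}.\qed

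\section{Proof of Theorem \ref{Overlap}, parts 1 and 2}\label{s3}
We may assume that the two indices are $1$ and $2$ and that $m_1>m_2$. We may also assume that $n=2$. Indeed, Lemma \ref{Slicing} with $k=2$ gives $\nu=\int|\mu_1^y|\wedge|\mu_2^y|\,dy$. Almost all planar sections of a Lebesgue null set are null. The same holds for $\Ha^{h_C}$, with $n$ replaced by $2$ in the gauge: cover the set by cubes and integrate the sums over the induced coverings of the sections.

Put $\sigma=|\mu|$ and $v=d\mu/d\sigma$, so that $|v_1|+|v_2|=1$. The measure $\nu$ has the same null sets as the restriction of $\sigma$ to $\{v_1v_2\ne0\}$. Since $D_2^{m_2}\mu_1=D_1^{m_1}\mu_2$, for every $w\in\mathbb C^2$ we have
\begin{equation}\label{Freeze}
(w_2D_1^{m_1}-w_1D_2^{m_2})\sigma=D_1^{m_1}(w_2\sigma-\mu_2)-D_2^{m_2}(w_1\sigma-\mu_1).
\end{equation}

Let $\Dy_k$ be the standard partition of the plane into half-open boxes of size $4^{-km_2}\times4^{-km_1}$. Let $R_k(x)$ be the box that contains $x$, and let $3R$ be the concentric triple of $R$. To \emph{rescale at $R$} means to map $R$ onto $[0,1)^2$ by a translation and a diagonal dilation, to restrict the measures to the image of $3R$, and to divide them by $\sigma(3R)$. After this, \eqref{Freeze} still holds in $\Omega=(-1,2)^2$.

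We use the three lattice trick (see \cite{LN}). The lower left corner of $3R$, $R\in\Dy_k$, is $(p_14^{-km_2},p_24^{-km_1})$ with integers $p_1,p_2$. We sort the boxes $3R$ according to $(p_1,p_2)$ modulo $3$. Since $4\equiv1\pmod3$, each of the nine classes is a nested sequence of partitions of the plane. In each class, the averages $v_T=\mu(T)/\sigma(T)$ form a bounded martingale with respect to $\sigma$. The martingale convergence theorem allows us to differentiate measures along the boxes $3R_k(x)$. In particular, $v_{3R_k(x)}\to v(x)$ for $\sigma$-almost every $x$.

\begin{Le}\label{Curved}
There are constants $C_0$ and $C_1\geq1$, depending only on $m_1>m_2$, with the following property. Let $L\in\mathbb N$ and $b\in\mathbb C$, $\frac14\leq|b|\leq4$. Let $\sigma$ be a non-negative measure on $\Omega$ of mass at most one such that
\[
\big|\big\langle(D_1^{m_1}-bD_2^{m_2})\sigma,\varphi\big\rangle\big|\leq4^{-C_0L}\|\varphi\|_{C^{m_1+1}},\qquad\varphi\in C_0^\infty(\Omega).
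\]
Then
\[
\sum_{R\in\Dy_L,\ R\subset[0,1)^2}\frac{\sigma(3R)^2}{|R|}\leq C_1.
\]
\end{Le}
The proof occupies Section \ref{s4}.

\paragraph{Proof of part 1.}
A dilation of $x_1$ by $\lambda$ multiplies $v_1/v_2$ by $\lambda^{m_1}$ and preserves the class of $\Ha^{h_C}$-null sets. Using countably many dilations, we see that it suffices to treat the restriction of $\sigma$ to
\[
X=\{x\mid|v_1(x)|\geq\tfrac13,\ |v_2(x)|\geq\tfrac13\}.
\]
For $k\geq2$, let $N_k=\lceil\log k\rceil$. We call $R\in\Dy_k$ \emph{flat} if
\[
\sum_T|\mu(T)-v_{3R}\,\sigma(T)|\leq k^{-1/4}\sigma(3R),
\]
where $T\subset3R$ runs over the boxes of generation $k+N_k$ in the class of $3R$. Let $M_k$ be the martingale of this class. If $R$ is not flat, the Cauchy--Schwarz inequality gives
\[
\sigma(R)\leq\sigma(3R)\leq k^{1/2}\int_{3R}|M_{k+N_k}-M_k|^2\,d\sigma.
\]
By the orthogonality of martingale differences,
\[
\sum_kk^{-3/4}\sum_{R\in\Dy_k\text{ not flat}}\sigma(R)\leq\sum_{\text{classes}}\sum_l\|M_{l+1}-M_l\|^2_{L^2(\sigma)}\sum_{k\colon k\leq l<k+N_k}k^{-1/4}.
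\]
The last inner sum is bounded, so the whole expression is finite. Consequently, for $\sigma$-almost every $x$, only $O(K^{3/4})$ of the boxes $R_k(x)$, $k\leq K$, are not flat; the constant depends on $x$. We call $R$ \emph{good} if it is flat, $\sigma(3R)>0$, and both coordinates of $v_{3R}$ have modulus at least $\frac14$. For almost every $x\in X$, the same bound holds for the number of boxes that are not good.

Rescale at a good box $R\in\Dy_k$, and let $w=v_{3R}$. The boxes $T$ now have diameter $O(4^{-N_k})$. Replacing a test function by a constant on each of them, we obtain
\[
\Big|\int\varphi\,d(\mu-w\sigma)\Big|\lesssim k^{-1/4}\|\varphi\|_{C^1}.
\]
By \eqref{Freeze}, Lemma \ref{Curved} applies for large $k$ with $b=w_1/w_2$ and $L=L_k=\lfloor c_0\log k\rfloor$, where $c_0>0$ is a small constant depending only on $m_1$ and $m_2$. We return to the original scale and write $E(R)=\sigma(3R)^2/|R|$. Then
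\begin{equation}\label{Step}
\sum_{R'\in\Dy_{k+L_k},\ R'\subset R}E(R')\leq\tau(R)E(R),\qquad
\tau(R)=\begin{cases}C_1,&R\text{ is good},\\k,&\text{otherwise}.\end{cases}
\end{equation}
In the second case we used the trivial factor $9\cdot4^{(m_1+m_2)L_k}$, which is at most $k$ when $c_0$ is small and $k$ is large.

Fix a large $k_0$ and put $k_{p+1}=k_p+L_{k_p}$. Then $p\lesssim k_p/\log k_p$. For $R\in\Dy_{k_p}$, let $\mathcal T(R)$ be the product of the numbers $\tau$ over the ancestors of $R$ of generations $k_0,\ldots,k_{p-1}$. By \eqref{Step}, the sums $\sum_{R\in\Dy_{k_p}}E(R)/\mathcal T(R)$ do not increase with $p$. Therefore,
\[
\sum_{p\geq1}\frac1{p^2}\int\frac{\sigma(R_{k_p}(x))}{|R_{k_p}(x)|\,\mathcal T(R_{k_p}(x))}\,d\sigma(x)<\infty.
\]
So, for almost every $x\in X$ and all large $p$,
\[
\frac{\sigma(R_{k_p}(x))}{|R_{k_p}(x)|}\leq p^2\,\mathcal T(R_{k_p}(x))\leq p^2C_1^p\exp\big(O(k_p^{3/4}\log k_p)\big).
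\]
Passing to an intermediate generation costs at most a factor $k_p$. Thus there is $C_2=C_2(m_1,m_2)$ such that, for almost every $x\in X$ and all large $k$,
\[
\sigma(R_k(x))\leq e^{C_2k/\log k}|R_k(x)|.
\]
Let $X_N$ be the set of $x\in X$ for which this holds for all $k\geq N$. Given a disc $B$ of small radius $r$, take the least $k$ with $4^{-km_2}\leq r$. The boxes of $\Dy_k$ that meet $B$ have total area $O(r^2)$. Hence $\sigma(X_N\cap B)\lesssim h_C(r)$ with $C=C(m_1,m_2)$. It follows that $\sigma|_{X_N}$ vanishes on $\Ha^{h_C}$-null sets. It remains to let $N\to\infty$.\qed

\paragraph{Proof of part 2.}
Suppose that the singular part $\sigma^s$ of $\sigma$ charges $\{v_1v_2\ne0\}$. By Fubini's theorem, this remains true for $\Re(e^{is}f)$ with a suitable $s\in\R$. So we may assume that $f$ is real. Let $\sigma^a=\sigma-\sigma^s$. Choose a point $x$ such that $w=v(x)$ has non-zero coordinates and the boxes $T_k=3R_k(x)$ satisfy
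\[
\frac1{\sigma(T_k)}\int_{T_k}|v-w|\,d\sigma\to0,\qquad\frac{\sigma^a(T_k)}{\sigma(T_k)}\to0,\qquad\frac{\sigma(T_k)}{|T_k|}\to\infty.
\]
The last relation shows that $\sigma(T_{k+1})\geq4^{-m_1-m_2}\sigma(T_k)$ for infinitely many $k$. We keep only these $k$. Let $\sigma_k$ and $e_k$ be the measures $\sigma$ and $w\sigma-\mu$ rescaled at $R_k(x)$. Fix a non-negative $\chi\in C_0^\infty(\Omega)$ equal to one on $[-\frac14,\frac54]^2$. Then
\begin{equation}\label{Blow}
\|e_k\|\to0,\qquad\|\sigma_k^a\|\to0,\qquad\int\chi\,d\sigma_k\geq4^{-m_1-m_2}.
\end{equation}
By \eqref{Freeze} and the Leibniz formula,
\[
(w_2D_1^{m_1}-w_1D_2^{m_2})(\chi\sigma_k)=D_1^{m_1}(\chi e_{k,2})-D_2^{m_2}(\chi e_{k,1})+\sum_{j=1}^2\sum_{l<m_j}D_j^l\tau_{k,j,l},
\]
where the $\tau_{k,j,l}$ are uniformly bounded measures supported in $\Omega$. One term of the symbol $Q(\xi)=w_2(i\xi_1)^{m_1}-w_1(i\xi_2)^{m_2}$ is real and the other is imaginary. Hence $Q(\xi)\ne0$ for $\xi\ne0$. Let $\vartheta$ be a smooth function that vanishes near the origin and equals one near infinity. We multiply the Fourier transform of the last identity by $\vartheta/Q$ and obtain
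\[
\chi\sigma_k=\mathcal S(\chi e_k)+u_k.
\]

The symbol of $\mathcal S$ is $\vartheta$ times a function that is smooth outside the origin and invariant under the dilations $(s^{m_2}\xi_1,s^{m_1}\xi_2)$. Such operators are of weak type $(1,1)$, see \cite{FR}. The term $u_k$ is a sum of convolutions of the measures $\chi\sigma_k$ and $\tau_{k,j,l}$ with the kernels whose symbols are $1-\vartheta$ and $\vartheta(i\xi_j)^l/Q$. These kernels are integrable, because the $L^1$ norms of their anisotropic dyadic pieces decay geometrically. So the sequence $u_k$ is precompact in $L^1$.

We apply the weak type inequality to mollifications of $\chi e_k$ and pass to the limit almost everywhere. This gives
\[
|\{|\chi\sigma_k^a-u_k|>\lambda\}|\lesssim\lambda^{-1}\|e_k\|,\qquad\lambda>0.
\]
By \eqref{Blow}, $u_k\to0$ in measure, and therefore in $L^1$. Also $\mathcal S(\chi e_k)\to0$ in the sense of distributions. Hence $\chi\sigma_k\to0$ in that sense, which contradicts \eqref{Blow}.\qed

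\section{Proof of Lemma \ref{Curved}}\label{s4}
Put $\gamma=m_2/m_1<1$ and
\[
\Delta(\xi)=1+\big||\xi_1|-|b|^{1/m_1}|\xi_2|^\gamma\big|.
\]
The Fourier transform of a localization of $\sigma$ will be small where $\Delta$ is large. The next lemma is the only place where we use the curvature of the set $\{\Delta=1\}$.

\begin{Le}\label{Triples}
If $\xi,\eta,\zeta\in\R^2$ and $\xi+\eta+\zeta=0$, then
\[
1+\min(|\xi|,|\eta|,|\zeta|)\lesssim\big(\Delta(\xi)\Delta(\eta)\Delta(\zeta)\big)^{m_1}.
\]
\end{Le}
\begin{proof}
Let $s=\Delta(\xi)\Delta(\eta)\Delta(\zeta)$. By symmetry, we may assume that $|\xi_2|=|\eta_2|+|\zeta_2|$ and $|\eta_2|\geq|\zeta_2|$. Put $X=|\xi_2|^\gamma$, $Y=|\eta_2|^\gamma$, and $Z=|\zeta_2|^\gamma$. One of the numbers $|\xi_1|,|\eta_1|,|\zeta_1|$ is the sum of the other two. Therefore, one of the numbers
\[
X+Y-Z,\qquad X+Z-Y,\qquad Y+Z-X
\]
is $O(s)$. The first two are at least $Z$. By concavity, $X-Y\leq(2^\gamma-1)Z$, so the third is at least $(2-2^\gamma)Z$. Thus $Z\lesssim s$. Hence $|\zeta_1|\lesssim s$ and $|\zeta_2|\lesssim s^{1/\gamma}\leq s^{m_1}$.
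\end{proof}

\paragraph{Proof of Lemma \ref{Curved}.}
Put $N=3m_1$, $C_0=m_1(N+m_1+2)$, and $\eps=4^{-C_0L}$. Let $Q(\xi)=(i\xi_1)^{m_1}-b(i\xi_2)^{m_2}$ and $M=\max(|\xi_1|,|b|^{1/m_1}|\xi_2|^\gamma)$. If $\Delta(\xi)\geq2$, then $M\geq1$ and
\[
|Q(\xi)|\geq(\Delta(\xi)-1)M^{m_1-1},\qquad|D^\alpha Q(\xi)|\lesssim M^{m_1-1}\quad\text{for }\alpha\ne0.
\]
We apply the hypothesis to $\varphi=\psi e^{-i\langle\xi,x\rangle}$, where $\psi\in C_0^\infty(\Omega)$ is fixed, expand by the Leibniz formula, and divide by $Q(\xi)$. This gives
\[
|\widehat{\psi\sigma}(\xi)|\lesssim\frac1{\Delta(\xi)}\sum_{|\alpha|\leq m_1}\big|\widehat{(D^\alpha\psi)\sigma}(\xi)\big|+\eps(1+|\xi|)^{m_1+1}.
\]
For $\Delta(\xi)\leq2$ this inequality is trivial.

Take $\chi_0\in C_0^\infty(\Omega)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $[-\frac14,\frac54]^2$. Let $\chi=\chi_0^{4Nm_1}$, so that
\begin{equation}\label{Cutoff}
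|D^\alpha\chi|\lesssim\chi^{3/4},\qquad|\alpha|\leq Nm_1.
\end{equation}
Iterating the previous inequality $N$ times, we get
\begin{equation}\label{Decay}
\Delta(\xi)^N|\widehat{\chi\sigma}(\xi)|\lesssim\sum_{|\alpha|\leq Nm_1}\big|\widehat{(D^\alpha\chi)\sigma}(\xi)\big|+\eps(1+|\xi|)^{N+m_1+1}.
\end{equation}

Let $\phi$ be a non-negative Schwartz function such that $\phi\geq1$ on $[-2,2]^2$ and $\hat\phi$ is supported in the unit disc. Put
\[
\phi_L(x)=4^{L(m_1+m_2)}\phi(4^{Lm_2}x_1,4^{Lm_1}x_2),\qquad u=(\chi\sigma)*\phi_L,\qquad G=\Delta^N|\hat u|.
\]
We multiply \eqref{Decay} by $|\hat\phi_L|$, which is bounded and supported in $\{|\xi|\leq4^{Lm_1}\}$. By the choice of $C_0$, the last term becomes $O(1)$ both in $L^2$ and in $L^\infty$. Hence $\|G\|_{L^\infty}\lesssim1$. By Plancherel's theorem, \eqref{Cutoff}, and two applications of H\"older's inequality,
\[
\|G\|_{L^2}^2\lesssim1+\int\big((\chi^{3/4}\sigma)*\phi_L\big)^2\leq1+\int u^{3/2}(\sigma*\phi_L)^{1/2}\lesssim1+\Big(\int u^3\Big)^{1/2}.
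\]
On the other hand, by Lemma \ref{Triples} and the symmetry between the three frequencies,
\begin{align*}
\int u^3&\lesssim\iint|\hat u(\xi)\hat u(-\xi-\zeta)\hat u(\zeta)|\,d\xi\,d\zeta\\
&\lesssim\iint\frac{G(\xi)G(-\xi-\zeta)G(\zeta)}{(1+|\zeta|)^3}\,d\xi\,d\zeta\lesssim\|G\|_{L^2}^2.
\end{align*}
Since $u$ is a non-negative Schwartz function, the two estimates imply $\|u\|_{L^3}\lesssim1$. If $R\in\Dy_L$ and $R\subset[0,1)^2$, then $\chi=1$ on $3R$, and so $u\geq\sigma(3R)/|R|$ on $R$. Therefore, the sum in the lemma does not exceed $\int_{[0,1]^2}u^2\lesssim1$.\qed

\section{Examples and questions}\label{s5}

\paragraph{A purely unrectifiable set that is charged.}
Let $m_1>m_2$. For $y\in[0,1]^{n-1}$, write $y_2=\sum_{k\geq1}d_k4^{-k}$ in base four. Put $g(y)=\sum_k(d_k\bmod2)4^{-k}$ and
\[
A=\Big\{y\in[0,1]^{n-1}\ \Big|\ \operatorname{dist}(y_2,4^{-k}\mathbb Z)\geq\frac{4^{-k}}{10k^2}\text{ for all }k\geq1\Big\}.
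\]
This compact set has positive measure. If $y,z\in A$ and the expansions of $y_2$ and $z_2$ first differ in the $k$-th digit, then $|y_2-z_2|\gtrsim k^{-2}4^{-k}$ and $|g(y)-g(z)|\lesssim4^{-k}$. Since $m_2/m_1<1$, we get $|g(y)-g(z)|\lesssim\rho(y-z)^{1+\eps}$ for some $\eps>0$. So the graph is $1$-regular, and it is charged by some $D_1^{m_1}f$.

Let $K$ be the set of numbers in $[0,1]$ whose base four digits are $0$ and $1$. In the coordinates $(x_1,\frac{x_2-x_1}2,x_3,\ldots,x_n)$, the graph lies in $K\times K\times[0,1]^{n-2}$. This is the product of the four-corner Cantor set and a cube. It has finite $\Ha^{n-1}$ measure. It is purely unrectifiable, since its projections onto all coordinate hyperplanes are null.

\paragraph{A rectifiable graph that is never charged.}
Let $n=2$ and $m_1=m_2\geq2$. For a large integer $\Lambda$, put $g(y)=\sum_{k\geq1}k^{-1}\Lambda^{-k}\sin(\Lambda^ky)$. Then $g'\in L^2_{\mathrm{loc}}$, so the graph $x_1=g(x_2)$ is a locally rectifiable curve. On an interval $B_r(y)$ with $r=\Lambda^{-k}$,
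\[
g(z)=\ell(z)+\frac rk\Big(\sin\frac zr+O(\Lambda^{-1})\Big)
\]
for some affine $\ell$. By compactness, the $L^1$ distance from the sine to the affine functions is bounded from below on all subsets of measure at least one of intervals of length two. So, for any compact set $A$ and any density point $y$ of it, $\beta(y,\Lambda^{-k})\gtrsim1/k$ for large $k$. Thus \eqref{R2} fails whenever $|A|>0$. By Theorem \ref{Jumps}, $D_1^{m_1}f$ does not charge this curve for any $f\in\BV^m$.

\paragraph{Proof of part 3 of Theorem \ref{Overlap}.}
We work on the torus $(\R/2\pi\mathbb Z)^2$ with the normalized Lebesgue measure. To pass to $\R^n$, we regard the function as independent of the other variables and multiply it by a test function.

Let $\lambda_k\in\mathbb N^2$, $k\geq1$, satisfy $\lambda_{k,j}\geq k^2\lambda_{k-1,j}$ for $k\geq2$ and $j=1,2$. The Riesz products $\Pi_k=\prod_{l\leq k}(1+\cos\langle\lambda_l,x\rangle)$ converge weakly to a probability measure $\Pi$. The functions $\cos\langle\lambda_k,x\rangle-\frac12$ are orthogonal in $L^2(\Pi)$. Put
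\begin{equation}\label{Riesz}
f=\sum_{k\geq1}f_k,\qquad f_k=\lambda_{k,1}^{-m_1}\,\Pi_{k-1}\cos\Big(\langle\lambda_k,x\rangle-\frac{\pi m_1}2\Big).
\end{equation}
By Bernstein's inequality, $\|D_j^l\Pi_{k-1}\|_{L^1}\leq(2k^{-2}\lambda_{k,j})^l$. Hence
\begin{equation}\label{RieszD}
D_j^{m_j}f_k=\frac{\lambda_{k,j}^{m_j}}{\lambda_{k,1}^{m_1}}\bigg(\Pi_{k-1}\cos\Big(\langle\lambda_k,x\rangle+\frac{\pi(m_j-m_1)}2\Big)+O_{L^1}(k^{-2})\bigg).
\end{equation}
Since $\Pi_{k-1}\cos\langle\lambda_k,x\rangle=\Pi_k-\Pi_{k-1}$, we have $D_1^{m_1}f-\Pi\in L^1$.

Now let $m_1-m_2$ be positive and even. Take $J_k=(k!)^2$ and $\lambda_k=(J_k^{m_2},J_k^{m_1})$. By \eqref{RieszD}, $D_2^{m_2}f$ differs from $\pm\Pi$ by an $L^1$ function. It remains to show that $\Pi$ is concentrated on an $\Ha^{h_c}$-null set; such a set is also Lebesgue null.

Let $S_k=\sum_{l\leq k}\cos\langle\lambda_l,x\rangle$ and $E_k=\{S_k>k/4\}$. By orthogonality, $\Pi(E_k)\to1$. The inequality $e^{s\cos\alpha}\leq\cosh s+\sinh s\cos\alpha$ gives $\int e^{sS_k}\,dx\leq e^{ks^2/2}$. With $s=\frac15$, we get $|\{S_k>k/5\}|\leq e^{-k/50}$. Cut the torus into squares of side $s_k=2\pi J_k^{-m_1}$. The oscillation of $S_k$ on each square is $O(1)$. So, for large $k$, the squares that meet $E_k$ lie in $\{S_k>k/5\}$. Since $\log(1/s_k)/\log\log(1/s_k)=(2m_1+o(1))k$, the sum of $h_c(s_k)$ over these squares is at most
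\[
\exp\Big(-\frac k{50}+2cm_1k+o(k)\Big).
\]
For $c=1/(200m_1)$, these numbers are summable. Thus $F=\limsup E_k$ satisfies $\Ha^{h_c}(F)=0$ and $\Pi(F)=1$.\qed

\paragraph{The assumption on $F$ in Theorem \ref{Jumps} cannot be dropped.}
For $m=(1,\ldots,1)$, the coarea formula shows that every charged set, however large, contains a regular graph. This is false in general. Let $m=(2,1)$, and take $\lambda_k=(kJ_k,J_k^2)$ in \eqref{Riesz}. By \eqref{RieszD}, $D_1^2f-\Pi\in L^1$ and $D_2f\in L^1$. The uniformly bounded functions
\[
\Sigma_K(x)=\frac1{\log K}\sum_{k\leq K}\frac{\cos\langle\lambda_k,x\rangle}k
\]
tend to $\frac12$ in $L^2(\Pi)$ and to zero in $L^2(dx)$. So a subsequence tends to $\frac12$ at every point of a Lebesgue null Borel set $F$ with $\Pi(F)=1$. This set is charged by $D_1^2f$.

Let $g\colon A\to\R$ define a $1$-regular graph. Cut the line into intervals $I$ of length $2\pi J_k^{-2}$. On each of them,
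\[
\Big|\int_{A\cap I}\cos\big(kJ_kg(y)+J_k^2y\big)\,dy\Big|\lesssim|I\setminus A|+k\int_{A\cap I}\beta(y,3/J_k)\,dy.
\]
This is trivial if $|A\cap I|<|I|/2$. Otherwise it follows by replacing $g$ with its best constant approximation on $A\cap I$. The sum of $|I\setminus A|$ over the intervals that meet the compact set $A$ tends to zero as $k\to\infty$. By \eqref{R2}, $\int_A\Sigma_K(g(y),y)\,dy\to0$. By dominated convergence, the graph cannot lie in $F$.

\medskip
Two questions remain open. The first is whether the charged sets admit a geometric description when no assumption is made on their sections. The last example shows that regular graphs do not suffice for this. The second concerns the case where $m_i-m_j$ is even and non-zero. Theorem \ref{Overlap} shows that the infimum of the constants $C$ for which its first part holds is positive and finite, but we do not know its value.

{\small
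\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AR} A. Arroyo-Rabasa, \emph{Complex-ellipticity, dimensional estimates and plane wave rigidity in $BV^{\mathbb A}$}, arXiv:2606.12061.
\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. 29 (2019), 639--658.
\bibitem{ASW} R. Ayoush, D. Stolyarov, M. Wojciechowski, \emph{Sobolev martingales}, Rev. Mat. Iberoam. 37 (2021), 1225--1246.
\bibitem{AW} R. Ayoush, M. Wojciechowski, \emph{On dimension and regularity of bundle measures}, arXiv:1708.01458.
\bibitem{DGMV} G. De Philippis, A. Gervani, A. Massaccesi, D. Vittone, \emph{$\mathcal A$-free measures and the rank-one theorem in Carnot groups}, arXiv:2609.25895.
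\bibitem{DR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.
\bibitem{D} N. Dobronravov, \emph{Frostman lemma revisited}, arXiv:2204.10441.
\bibitem{Dor} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.
\bibitem{FR} E. B. Fabes, N. M. Rivi\`ere, \emph{Singular integrals with mixed homogeneity}, Studia Math. 27 (1966), 19--38.
\bibitem{HS} M. Hochman, P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.
\bibitem{J} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.
\bibitem{KSW} K. Kazaniecki, D. M. Stolyarov, M. Wojciechowski, \emph{Anisotropic Ornstein noninequalities}, Anal. PDE 10 (2017), 351--366.
\bibitem{KW} K. Kazaniecki, M. Wojciechowski, \emph{Ornstein's non-inequalities: Riesz product approach}, arXiv:1406.7319.
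\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{LN} A. K. Lerner, F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.
\bibitem{M} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{RW} M. Roginskaya, M. Wojciechowski, \emph{Singularity of vector valued measures in terms of Fourier transform}, J. Fourier Anal. Appl. 12 (2006), 213--223.
\bibitem{St} D. Stolyarov, \emph{Dimension estimates for vectorial measures with restricted spectrum}, arXiv:2010.14961.
\bibitem{St2} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.
\bibitem{SW} D. M. Stolyarov, M. Wojciechowski, \emph{Dimension of gradient measures}, C. R. Math. Acad. Sci. Paris 352 (2014), 791--795; arXiv:1402.4443.
\bibitem{Z} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.
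\end{thebibliography}
}
\end{document}
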